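# Surface modes of a spherical quantum droplet on both sides of the particle-emission threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface modes of a quantum droplet are usually described by the capillary law $\omega\propto k^{3/2}$ and are followed only up to the particle-emission threshold. We determine the whole surface branch of a large spherical droplet from the Bogoliubov equations of the extended Gross-Pitaevskii theory, for any beyond-mean-field energy $\propto n^{2+\gamma}$ with $\gamma>0$. We prove that a flat surface carries a ripplon of frequency $\Omega(k)$ at every wave number. Below the threshold, a droplet in a weak trap of frequency $\omega_0$ obeys $\omega^2\simeq l\omega_0^2+\Omega(k)^2$, uniformly in the angular momentum $l$. Our main result is that in free space the branch does not end at the threshold, which it reaches at $l\propto N^{1/3}$ for $N$ particles. It continues as a family of exponentially narrow resonances for all $l\ll N^{1/2}$. We obtain both the exponent and the prefactor of their widths, and we show that the scale $N^{1/2}$ is sharp.

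## I. Introduction

A Bose mixture can form a self-bound liquid when its mean-field attraction is balanced by quantum fluctuations. Such droplets were predicted by Petrov [1] and have been observed in homonuclear and heteronuclear mixtures [2–4]. Their most characteristic excitations are the surface modes, or ripplons.

Petrov computed these modes below the particle-emission threshold $-\mu$, where $\mu$ is the chemical potential [1]. Hu and Liu [5] extended the calculation to other exponents $\gamma$ and to harmonic traps. They found numerically that the capillary law $\omega^2=\sigma_sk^3$ [6], with surface tension $\sigma_s$, is robust at small $k$. Their frequencies level off on reaching $-\mu$, and they concluded that the modes exist only below that energy. More recently, Mitsuhashi, Fujii and Hongo [7] included compressibility in a low-energy theory with a sharp interface. Related sharp-interface theories treat edge waves [8] and radial sound modes [9] in two dimensions. These theories contain no emission channel. Decay by emission has been simulated for small droplets [10,11].

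In this work we address two questions. First, what replaces the capillary law when the wavelength is comparable to the surface thickness? We show that the frequencies approach the dispersion of a flat surface, combined in quadrature with the trap contribution.

Second, what happens to the branch above the threshold? An emitted atom must carry away the angular momentum of the mode, so it faces a centrifugal barrier. We prove that the ripplon always lies below the top of this barrier. It therefore survives as a long-lived resonance, whose width we calculate. To our knowledge, neither the resonances nor their widths have been obtained before for quantum droplets.

Several underlying ideas are known. Chin and Krotscheck [12] found numerically that surface modes of helium clusters collapse onto the flat-surface dispersion, which was itself computed by density-functional theory in Ref. [13]. The term $l\omega_0^2$ is Stringari's [14]. Decay through a barrier is Gamow's mechanism [15], with a rigorous theory for scalar Schrödinger operators [16]. The profile of a large untrapped droplet was established by Lewin and Rota Nodari [17].

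Section II introduces the model, and Sec. III treats the flat surface. Section IV gives the bound modes and Sec. V the resonances. Section VI evaluates the constants and discusses experiments, and Sec. VII concludes.

## II. Extended Gross-Pitaevskii theory and the Bogoliubov equations

In the units of Ref. [5], the energy is

$$
\mathcal E=\int d\mathbf r\Big[\tfrac12|\nabla\phi|^2+\tfrac12\omega_0^2r^2n+\epsilon(n)\Big],\qquad \epsilon(n)=-(1+\gamma)n^2+n^{2+\gamma},
$$

with $n=|\phi|^2$. We write $\epsilon=ne(n)-\gamma n$, where

$$
e(n)=\gamma-(1+\gamma)n+n^{1+\gamma}
$$

is nonnegative and vanishes only at $n=1$. We also define

$$
f=\epsilon',\qquad M=n\epsilon''=(n^2e')',\qquad V=f+M,\qquad \kappa=\sqrt{2\gamma}.
$$

The droplet $\phi(r)$ is a positive, radially decreasing minimizer of $\mathcal E$ at norm $N$. It exists for large $N$, by Ref. [17] if $\omega_0=0$ and by compactness otherwise. We define its radius by $\phi(R)^2=1/2$ and put $x=r-R$.

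Let $w=(u,v)^T$ be the radial Bogoliubov amplitudes multiplied by $r$. They satisfy

$$
\mathcal L_lw=\omega Jw,\qquad 
\mathcal L_l=\begin{pmatrix}H_l&M\\M&H_l\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\tag{1}
$$

$$
H_l=-\tfrac12\partial_r^2+\frac{l(l+1)}{2r^2}+\tfrac12\omega_0^2r^2-\mu+V,
$$

with $V$ and $M$ evaluated at $\phi^2$. In the variables $\psi_\pm=(u\pm v)/\sqrt2$, the operator $\mathcal L_l$ is diagonal, with entries $B_l=H_l+M$ and $A_l=H_l-M$.

We have $A_0(r\phi)=0$, and $B_1\ge0$ because $\phi$ is a minimizer. Hence $A_l,B_l>0$ for $l\ge2$, and the bottom of the positive spectrum is

$$
\omega_{l0}=\inf_{\langle w,Jw\rangle>0}\frac{\langle w,\mathcal L_lw\rangle}{\langle w,Jw\rangle},\qquad 
\omega_{l0}^2=\inf_\eta\frac{\langle\eta,B_l\eta\rangle}{\langle\eta,A_l^{-1}\eta\rangle}.
\tag{2}
$$

The second formula follows from the first by optimizing over $\psi_-$. In free space, $\omega_{l0}=-\mu$ if the sector has no mode below the threshold.

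Throughout, $\gamma>0$ is fixed. The symbols $C$ and $\delta$ denote positive constants independent of $N$.

## III. Ripplons on a flat surface

The flat surface is the kink $U(x)$ defined by $U'=-U\sqrt{2e(U^2)}$ and $U(0)^2=1/2$. Its surface tension is $\sigma_s=\int U'^2dx$. For a wave number $k$ along the surface, put $t=k^2/2$ and

$$
h=-\tfrac12\partial_x^2+\gamma+V(U^2),\qquad 
\mathcal K_t=\begin{pmatrix}h+t&M(U^2)\\M(U^2)&h+t\end{pmatrix}.
$$

The operators $h-M$ and $h+M$ annihilate the positive functions $U$ and $-U'$, respectively. Both are therefore nonnegative, and $\mathcal K_t\ge t$.

Let $\Omega(k)$ be the first infimum in Eq. (2) with $\mathcal K_t$ in place of $\mathcal L_l$, and let $E(k)=\Omega(k)-k^2/2$. Define

$$
s^2=\frac{\int_0^1n^2e'^2e^{-1/2}\,dn}{2\int_0^1e^{1/2}\,dn}.
$$

**Theorem 1.** *For every $k>0$, $\Omega(k)$ is a simple isolated eigenfrequency, whose eigenfunction satisfies $u_k>|v_k|$. Moreover,*

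$$
t<\Omega(k)\le\sqrt{t(t+2s^2)},\qquad s^2<\gamma(1+\gamma)^{-1/\gamma}<\gamma .
\tag{3}
$$

*The function $E(k)$ is continuous and nondecreasing. As $k\to\infty$ it tends to the lowest eigenvalue $E(\infty)\le s^2$ of $h$.*

*Proof.* Since $U'^2dx$ is proportional to $\sqrt e\,dn$ and $M=(n^2e')'$, an integration by parts gives

$$
-\frac{\langle U',MU'\rangle}{\sigma_s}=s^2=\frac{\int_0^1(-ne')\,n(-\sqrt e)'\,dn}{\int_0^1n(-\sqrt e)'\,dn}.
$$

Thus $s^2$ is an average of $-ne'=(1+\gamma)n(1-n^\gamma)$ with a positive weight. The maximum of this function is $\gamma(1+\gamma)^{-1/\gamma}$.

Now take $\psi_+=bU'$ and $\psi_-=U'/b$. We have $\langle U',(h-M)U'\rangle=2s^2\sigma_s$, so optimizing over $b$ gives the upper bound on $\Omega$.

Let $c^2=M(1)=\gamma(1+\gamma)$. The potential matrix of $\mathcal K_t-\Omega J$ has the following limits at $x=+\infty$ and $x=-\infty$, respectively:

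$$
\begin{pmatrix}t+\gamma-\Omega&0\\0&t+\gamma+\Omega\end{pmatrix},\qquad 
\begin{pmatrix}t+c^2-\Omega&c^2\\c^2&t+c^2+\Omega\end{pmatrix}.
$$

Both are positive definite, because $\Omega<t+s^2<t+\gamma$ and $\Omega^2<t(t+2c^2)$. The essential spectrum of $\mathcal K_t-\Omega J$ is therefore strictly positive.

By the definition of $\Omega$, the bottom of its spectrum is zero, so zero is an isolated eigenvalue. In the variables $\psi_\pm$ the off-diagonal entries equal $-\Omega<0$. By the Perron-Frobenius theorem, the kernel is simple and $\psi_\pm>0$. This means $u_k>|v_k|$.

With the normalization $\|u\|^2-\|v\|^2=1$,

$$
E(k)=\min_w\big[\langle w,\mathcal K_0w\rangle+2t\|v\|^2\big].
$$

This is concave and nondecreasing in $t$. It is positive, since $v_k=0$ would imply $Mu_k=0$.

Let $E_h=\inf\operatorname{spec}h$. Taking $v=0$ gives $E(k)\le E_h\le\langle U',hU'\rangle/\sigma_s=s^2$. Since the essential spectrum of $h$ starts at $\gamma$, $E_h$ is a simple eigenvalue. Conversely, the bracket is at least $E_h-C\|v\|+(2t-C)\|v\|^2$, which is at least $E_h-C/t$ for large $t$. ∎

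We normalize $\int(u_k^2-v_k^2)\,dx=1$. For $k=\infty$ we take $u_\infty$ to be the positive ground state of $h$, and $v_\infty=0$. The tail of the ripplon defines two constants,

$$
p(k)=\sqrt{2[\gamma-E(k)]},\qquad \alpha(k)=\lim_{x\to\infty}e^{px}u_k(x).
\tag{4}
$$

The limit exists and is positive. Indeed, $u_k''=(p^2+2V+2Mv_k/u_k)u_k$, and the last two terms in the bracket decay exponentially.

The function $\Omega$ increases strictly from $0$ to $\infty$, so $\Omega(k_*)=\gamma$ has a unique solution. By Eq. (3),

$$
2\big(\sqrt{s^4+\gamma^2}-s^2\big)\le k_*^2<2\gamma .
\tag{5}
$$

## IV. Bound surface modes in free space and in harmonic traps

**Theorem 2.** *Let $N\to\infty$ with $\omega_0N^{1/3}\to0$, and fix $K>0$. Uniformly for $2\le l\le KR$,*

$$
\omega_{l0}=(1+o(1))\min\Big\{\sqrt{l\omega_0^2+\Omega(k_l)^2},\ \gamma\Big\},\qquad k_l=\frac{[l(l-1)(l+2)]^{1/3}}{R}.
\tag{6}
$$

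*Moreover, $\Omega(k)^2/(\sigma_sk^3)\to1$ as $k\to0$. In free space, for any $\delta>0$ and large $N$, there is a mode below the threshold if $2\le l<(k_*-\delta)R$, and none if $l>(k_*+\delta)R$.*

For fixed $l$ and $\omega_0=0$, Eq. (6) reduces to Rayleigh's formula. We first describe the droplet profile. Uniformity then follows by treating sequences along which $l/R$ converges.

### A. Density profile

**Lemma 1.** *Under the assumptions of Theorem 2:*

1. *$\mu\to-\gamma$, $4\pi R^3/(3N)\to1$, and $\sup_r|\phi(r)-U(x)|\to0$.*
2. *$\phi+|\phi'|\le Ce^{-3\kappa x/4}$ for $x\ge0$.*
3. *As functions of $x$, both $-\phi'$ and $g=-r\phi'/R$ tend to $-U'$ in $L^1\cap L^2$.*

The untrapped case is essentially Theorem 4 of Ref. [17]. The following proof includes the trap.

*Proof.* The quantity $\mathcal E+\gamma N$ is the sum of the kinetic energy, the trap energy and $\int ne$, all nonnegative. A spherical kink used as a trial state bounds it by $C(N^{2/3}+\omega_0^2N^{5/3})=o(N)$. The stationary equation gives

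$$
(\mu+\gamma)N=\mathcal E+\gamma N+\int n^2e'\,d\mathbf r .
$$

For each $\delta>0$, both $|n^2e'|$ and $|n-\mathbf 1_{n>1/2}|$ are bounded by $\delta n+C_\delta ne$. This proves the limits of $\mu$ and $R$.

At the central maximum, $f(\phi(0)^2)\le\mu$. Hence $\phi(0)\le1+o(1)$, and elliptic estimates bound $\phi'$ for $x\le C$.

Any local limit $\tilde U$ of $\phi(R+x)$ is a bounded monotone solution of $\tilde U''=2(f+\gamma)\tilde U$ with $\tilde U(0)^2=1/2$. It is not constant, since $f(1/2)+\gamma<0$. Its limits at $\pm\infty$ are therefore distinct critical points of $\tilde U^2e(\tilde U^2)$ of equal height. The only such pair is $0$ and $1$, so $\tilde U=U$. Monotonicity makes the convergence uniform.

Beyond a fixed large $x$ we have $(r\phi)''\ge(0.9\kappa)^2r\phi$. This gives the decay of $\phi$, and integrating the radial equation from infinity gives that of $\phi'$.

Finally, $-\phi'\ge0$ is bounded, converges pointwise, and has integral $\phi(0)\to1$. It therefore converges in $L^1$ and $L^2$. The decay bound allows multiplication by $r/R$. ∎

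In particular, $|V|+|M|\le Ce^{-3\kappa x/2}$ outside the droplet.

### B. Wavelengths comparable to the surface thickness

Suppose $l/R\to k>0$. Compactly supported approximations of $(u_k,v_k)$ give $\omega_{l0}\le\Omega(k)+o(1)$. A trial state with $v=0$ and $u$ spread over $bR<r<(b+1)R$, with $b$ arbitrarily large, gives $\omega_{l0}\le\gamma+o(1)$.

For the lower bound, let $\omega=\min\{\Omega(k)-\delta,-\mu\}$ with $\delta$ small. Choose $L\to\infty$ with $L=o(R)$. Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $x\le L/2$ and $\chi_1=0$ for $x\ge L$. Splitting the quadratic form between $\chi_1w$ and $\chi_2w$ costs $O(L^{-2})$, and only in the overlap region.

On the support of $\chi_1$, the centrifugal potential is at least $t-o(1)$. Lemma 1 then gives

$$
\mathcal L_l-\omega J\ge\mathcal K_t-\omega J-o(1)\ge(1-\omega/\Omega)t-o(1)>0 .
$$

On the support of $\chi_2$ we have $-\mu\mp\omega\ge0$. There the centrifugal potential dominates $V$, $M$ and the cutoff error.

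Thus $\omega_{l0}\ge\omega$. Since $l\omega_0^2\to0$, this proves Eq. (6) for such sequences. It also proves the last statement of Theorem 2, because $\omega_{l0}$ is nondecreasing in $l$.

### C. Long wavelengths

Now let $k=l/R\to0$, and put $\lambda=(l-1)(l+2)$. We estimate the denominator and numerator in Eq. (2) in turn.

For $\psi=r\phi\theta$,

$$
\langle\psi,A_l\psi\rangle=\tfrac12\int\phi^2\big[r^2\theta'^2+l(l+1)\theta^2\big]dr .
$$

It follows that

$$
k^2\|\psi\|^2+k\sup_{r\le R}\psi^2\le C\langle\psi,A_l\psi\rangle .
\tag{7}
$$

The centrifugal term controls the norm on $r<2R$. The remaining norm is controlled because the potential in $A_l$ is bounded below and exceeds $\gamma/2$ on $r>2R$. For the supremum, use $(r\theta)^2\le2R\int_0^R(\theta^2+|r\theta'\theta|)\,dr$ and $\phi^2\ge1/2$.

Let $\eta_0=g\,(r/R)^{l-1}$. The exact identity $A_l[r\phi(r/R)^l]=l\eta_0$ gives

$$
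\langle\eta_0,A_l^{-1}\eta_0\rangle=\frac1k\int g\phi\,(r/R)^{2l}dr=\frac{1+o(1)}{2k}.
$$

The difference $g-\eta_0$ is $o(1)$ in $L^1(0,R)$ and $O(k)$ in $L^2(R,\infty)$. By Eq. (7), its squared $A_l^{-1}$ norm is $o(1/k)$. Hence

$$
\langle g,A_l^{-1}g\rangle=\frac{1+o(1)}{2k}.
\tag{8}
$$

Differentiating the stationary equation gives $B_1g=\omega_0^2r^2\phi/R$. Since $B_l=B_1+\lambda/(2r^2)$,

$$
\langle g,B_lg\rangle=(1+o(1))\beta,\qquad \beta=\frac{\omega_0^2R}{2}+\frac{\lambda\sigma_s}{2R^2}.
\tag{9}
$$

The trial function $g$ therefore gives $\omega_{l0}^2\le(1+o(1))2k\beta$.

For the converse, use $\tilde B=B_1+\frac\lambda2\min(r^{-2},R^{-2})\le B_l$. This operator also satisfies Eq. (9), and

$$
\|\tilde Bg\|\le C(\omega_0^2R^{3/2}+\lambda/R^2)=o(\sqrt\beta).
$$

The flat operator $h+M$ has a gap above its ground state $-U'$. By Lemma 1, $\tilde B\ge\delta$ on functions orthogonal to $g$. For $\eta=bg+\zeta$ with $\zeta\perp g$, we obtain

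$$
\langle\eta,B_l\eta\rangle\ge(1-o(1))\beta b^2+\tfrac\delta2\|\zeta\|^2 .
$$

Equations (7) and (8) and the Cauchy-Schwarz inequality now give

$$
\langle\eta,A_l^{-1}\eta\rangle\le\Big[\frac{1+o(1)}{2k\beta}+\frac C{k^2}\Big]\langle\eta,B_l\eta\rangle .
$$

The second term is negligible because $\beta/k\le C(k+\omega_0^2R^2)\to0$. Therefore

$$
\omega_{l0}^2=(1+o(1))\,2k\beta=(1+o(1))(l\omega_0^2+\sigma_sk_l^3).
\tag{10}
$$

Finally, take any sequence of wave numbers $k^{(j)}\to0$, and set $\omega_0=0$. By Sec. IV B, we can choose $N_j$ and $l_j$ so that $\omega_{l_j0}/\Omega(k^{(j)})\to1$ and $k_{l_j}/k^{(j)}\to1$. Equation (10) then yields $\Omega(k)^2/(\sigma_sk^3)\to1$. This completes the proof of Theorem 2. ∎

## V. Surface modes above the particle-emission threshold

### A. Resonances and their widths

From now on $\omega_0=0$. Put

$$
\nu=l+\tfrac12,\qquad k=\nu/R,\qquad t=k^2/2,\qquad q=\sqrt{2(\omega+\mu)},\quad \operatorname{Re}q>0 .
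$$

The regular and outgoing free waves are

$$
\hat\jmath(r)=\sqrt{\pi qr/2}\,J_\nu(qr),\qquad \hat h(r)=i\sqrt{\pi qr/2}\,H^{(1)}_\nu(qr).
$$

They satisfy $\hat\jmath'\hat h-\hat\jmath\hat h'=q$.

A *resonance* is a frequency with $|\operatorname{Im}q|<\kappa$ at which Eq. (1) has a nonzero regular solution obeying

$$
u=\mathcal A\,\hat h+O(e^{-\kappa r}),\qquad v=O(e^{-\kappa r})\qquad(r\to\infty)
\tag{11}
$$

for some constant $\mathcal A$. We write it as $\omega=\omega_r-i\Gamma/2$.

**Theorem 3.** *Let $N\to\infty$, with $l$ depending on $N$.*

*(a) Suppose $k\to k_0\in(k_*,\infty]$ and $k^2/R\to0$, the latter meaning $l=o(N^{1/2})$. There is $\varrho>0$ such that, for large $N$, the disk $|\omega-t-E(k_0)|<\varrho$ contains exactly one resonance. It satisfies $\omega_r=\Omega(k)+o(1)$ and*

$$
\boxed{\;\Gamma=(1+o(1))\,p(k_0)\,\alpha(k_0)^2\,e^{-2\mathcal S},\qquad 
\mathcal S=\nu\operatorname{arcosh}\frac{\nu}{qR}-\sqrt{\nu^2-q^2R^2},\;}
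\tag{12}
$$

*where $q$ is evaluated at $\omega_r$. In particular, $\mathcal S=(1+o(1))RS(k)$, with*

$$
S(k)=k\operatorname{artanh}\frac{p(k)}k-p(k)\ \ge\ \frac{[2(\gamma-s^2)]^{3/2}}{3k^2}.
\tag{13}
$$

*(b) Suppose $k^2/R\to F\in(0,\infty)$. Then no sequence of resonances has $\omega-t$ converging to a real number.*

Part (b) says that once $l$ is of order $N^{1/2}$, no resonance within a bounded distance of $\Omega(k)$ has vanishing width. Equation (13) follows from Eq. (12), since $k^2-q^2\to p(k_0)^2$, $\operatorname{artanh}y\ge y+y^3/3$ and $E(k)\le s^2$.

To prove (a), we replace the exterior by a boundary condition and reduce the problem to the zeros of one analytic function. We then compute the imaginary part of that function from the emitted flux.

### B. The outgoing boundary condition

Write $\omega=t+E$, where the variable $E$ ranges over the disk $\mathcal D=\{|E-E_0|<\varrho\}$ with $E_0=E(k_0)$. Put $p_E=\sqrt{2(\gamma-E)}$. Since $k_0>k_*$, we have $|q|\asymp k$ and $|\operatorname{Im}q|\le C\varrho$ for small $\varrho$.

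The barrier thickness is of order $\Lambda=R/k^2\to\infty$. Choose $L\to\infty$ with $L=o(\Lambda)$, and set $a=R+L$. The free outgoing Green function is $G(r,r')=\hat\jmath(r_<)\hat h(r_>)/q$.

**Lemma 2.** *For sufficiently small $\varrho$, uniformly on $\mathcal D$,*

$$
G(a,a)\to\frac1{2p_E},\qquad \frac{\hat h'(a)}{\hat h(a)}\to-p_E,\qquad |G(r,r')|\le Ce^{\kappa(r+r'-2a)/8}\quad(r,r'\ge a).
$$

*For real $E$, we have $\hat\jmath(R)^2=(1+o(1))\,q\,e^{-2\mathcal S}/(4p_E)$. The ratio $\hat\jmath(R+x)/\hat\jmath(R)$ tends locally to $e^{p_Ex}$, together with its derivative. Its modulus is at most $Ce^{(p_E+\kappa/8)x}$ for $x\ge0$.*

*Proof.* Define

$$
P^2=\frac{\nu^2}{r^2}-q^2,\qquad \Theta=\int_r^{\nu/q}P\,dr=\tfrac23\tau^{3/2},
$$

with $\tau$ analytic at the turning point and the principal branch of $\tau^{3/2}$. Olver's expansions [18] state that, as $\nu\to\infty$,

$$
\hat\jmath\simeq\sqrt{\pi q}\,\Big(\frac{\tau}{P^2}\Big)^{1/4}\mathrm{Ai}(\tau),\qquad 
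\hat h\simeq\sqrt{\pi q}\,\Big(\frac{\tau}{P^2}\Big)^{1/4}[\mathrm{Bi}(\tau)+i\,\mathrm{Ai}(\tau)].
\tag{14}
$$

They hold uniformly for $|\arg qr|\le\pi/2$ and may be differentiated. The errors are $o(1)$ relative to the envelopes of the Airy functions.

Consider first $0\le x\le\delta\Lambda$, with $\delta$ small. Here $P^2=p_E^2+O(\delta)+o(1)$, and $\tau$ is large and close in argument to the positive axis. Equation (14) becomes

$$
\hat\jmath=(1+o(1))\tfrac12\sqrt{q/P}\,e^{-\Theta},\qquad \hat h=(1+o(1))\sqrt{q/P}\,e^{\Theta}.
$$

Since $\Theta(R)=\mathcal S$, this proves all the limits. It also proves the bounds when all arguments lie in this region.

For general $r\ge R$, the Airy envelopes give

$$
|\hat\jmath|\le C|q|^{1/2}\Lambda^{1/6}e^{-\operatorname{Re}\Theta},\qquad |\hat h|\le C|q|^{1/2}\Lambda^{1/6}e^{|\operatorname{Re}\Theta|}.
\tag{15}
$$

For real $E$, $\operatorname{Re}\Theta$ is nonnegative and nonincreasing in $r$. To pass to complex $E$, note that

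$$
r^2P^2=R^2(k^2-q^2)-q^2x(2R+x).
$$

This implies $r|P|\le C(R+k^2x)$, and hence

$$
|\partial_E\Theta|=r|P|/|q|^2\le C(\Lambda+x).
\tag{16}
$$

Consequently $|G|\le C\Lambda^{1/3}e^{C\varrho(\Lambda+x_>)}$, where $x_>=r_>-R$. If $x_>\ge\delta\Lambda$ and $\varrho$ is small, this is at most $Ce^{\kappa x_>/16}\le Ce^{\kappa(r_>-a)/8}$.

For real $E$ and $x\ge\delta\Lambda$, Eq. (15) gives $|\hat\jmath(r)/\hat\jmath(R)|\le C\Lambda^{1/6}e^{(p_E+o(1))x}$. This implies the remaining bound. ∎

The free equation for $v$ is $v''=[l(l+1)/r^2+q_+^2]v$, where $q_+^2=2(\omega-\mu)$. Its real part satisfies $\operatorname{Re}q_+^2\ge2\kappa^2-o(1)$. Let $y$ be the decaying solution with $y(a)=1$. Since $|y|^2$ is convex, $|y|\le1$. The energy identity gives $-\operatorname{Re}y'(a)\ge\kappa$ and a bounded Dirichlet Green function.

The Dirichlet Green function for $u$ is $G(r,r')-G(r,a)G(a,r')/G(a,a)$. Let $G_D$ be the diagonal matrix of these two Green functions, and put

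$$
\Phi_0=\operatorname{diag}\big(\hat h/\hat h(a),\,y\big),\qquad W=\begin{pmatrix}V&M\\M&V\end{pmatrix}.
$$

By Lemmas 1 and 2, the equation

$$
\Phi(r)=\Phi_0(r)-2\int_a^\infty G_D(r,r')W(r')\Phi(r')\,dr'
\tag{17}
$$

is a contraction in the norm $\sup e^{-\kappa(r-a)/8}|\Phi|$, with constant $O(e^{-3\kappa L/2})$. Its solution is analytic in $E$, and its columns satisfy Eq. (11).

Conversely, any solution satisfying Eq. (11) obeys Eq. (17) with source $\Phi_0w(a)$, and so equals $\Phi w(a)$. The outgoing condition is therefore equivalent to $w'(a)=-Zw(a)$, where

$$
Z=\operatorname{diag}\Big(-\frac{\hat h'(a)}{\hat h(a)},\,-y'(a)\Big)+2\int_a^\infty\Phi_0W\Phi\,dr .
\tag{18}
$$

The integral is $o(1)$, so the Hermitian part of $Z$ is positive.

### C. Position of the resonance

On $H^1(0,a)$ with $w(0)=0$, define

$$
Q[w_1,w_2]=\int_0^a\Big\{\tfrac12w_1'^\dagger w_2'+w_1^\dagger\Big[\frac{l(l+1)}{2r^2}-\mu+W-\omega J\Big]w_2\Big\}dr+\tfrac12w_1(a)^\dagger Zw_2(a).
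$$

We claim that, for small $\varrho$ and large $N$,

$$
\operatorname{Re}Q[w,w]\ge\delta\big(\|w\|_{H^1}^2+t\|v\|^2\big)\qquad\text{if }u(R)=0 .
\tag{19}
$$

The corresponding flat operator is

$$
\begin{pmatrix}h-E&M\\M&h+2t+E\end{pmatrix}.
\tag{20}
$$

For finite $k_0$ and $E=E_0$, Theorem 1 shows that it is nonnegative, with a gap above its kernel $(u_{k_0},v_{k_0})$. Since $u_{k_0}(0)>0$, it is coercive in $H^1$ on the subspace $u(0)=0$. For $k_0=\infty$, the same reasoning applies to $h-E_0$, and the term $2t\|v\|^2$ absorbs the coupling. Coercivity persists under small changes of the coefficients.

On $(0,a)$ the centrifugal potential is at least $t-o(1)$, because $L=o(\Lambda)$. Now use the cutoffs of Sec. IV B. On the support of $\chi_1$, Lemma 1 reduces the estimate to that for the operator (20). On the support of $\chi_2$, the real part of the potential matrix is bounded below by $\operatorname{diag}(\gamma-\operatorname{Re}E,\ \gamma+2t+\operatorname{Re}E)-o(1)$. The boundary term has nonnegative real part. This proves Eq. (19).

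Fix $w^\sharp=(\chi(x),0)$, with $\chi$ smooth, supported in $|x|\le1$, and $\chi(0)=1$. By the Lax-Milgram theorem, there is a unique $w_N$ with $u_N(R)=1$ such that $Q[w,w_N]=0$ whenever $u(R)=0$. It is analytic in $E$. Applying Eq. (19) to $w_N-w^\sharp$ gives

$$
\|w_N\|_{H^1}^2+t\|v_N\|^2\le C .
\tag{21}
$$

Extended by $\Phi$, the function $w_N$ is regular and outgoing. It solves Eq. (1) except for a possible jump of $u_N'$ at $R$. Define

$$
m_N(E)=\tfrac12\big[u_N'(R^-)-u_N'(R^+)\big]=Q[w^\sharp,w_N]=Q[w_N,w_N].
$$

By Eq. (19), no resonant solution has $u(R)=0$. The resonances in $\mathcal D$ are thus exactly the zeros of $m_N$.

By Eq. (21), $w_N$ has weak limits in the variable $x$. Each limit solves the same constrained problem for the operator (20), or for $h-E$ with $v=0$ if $k_0=\infty$. That problem has a unique solution, with a corresponding jump $m(E)$. The functions $m_N$ are analytic and uniformly bounded, so $m_N\to m$ locally uniformly.

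For real $E$, $m(E)$ is the minimum of the flat quadratic form subject to $u(0)=1$. At $E_0$ the minimizer is $(u_{k_0},v_{k_0})/u_{k_0}(0)$. Hence

$$
m(E_0)=0,\qquad m'(E_0)=-u_{k_0}(0)^{-2}.
$$

After decreasing $\varrho$, Hurwitz's theorem gives exactly one zero $E_r-i\Gamma/2$ of $m_N$ in $\mathcal D$. It is simple and tends to $E_0$. Since $E(k)\to E_0$, we obtain $\omega_r=\Omega(k)+o(1)$.

### D. Width of the resonance

Evaluate $w_N$ at the real energy $E_r$, and let $\mathcal A$ be its outgoing amplitude. Only the boundary term contributes to $\operatorname{Im}Q[w_N,w_N]$. The flux $\operatorname{Im}(w_N^\dagger w_N')$ is constant for $r\ge a$, so

$$
\operatorname{Im}m_N(E_r)=-\tfrac12q|\mathcal A|^2 .
$$

On the other hand, $0=m_N(E_r)-\tfrac i2\Gamma\,[m'(E_0)+o(1)]$. Taking the imaginary part gives

$$
\Gamma=(1+o(1))\,u_{k_0}(0)^2\,q|\mathcal A|^2 .
\tag{22}
$$

The error here is relative, which is essential because $\Gamma$ is exponentially small.

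The Wronskian $\hat\jmath'u_N-\hat\jmath u_N'$ tends to $q\mathcal A$ at infinity. Its derivative is $-2\hat\jmath(Vu_N+Mv_N)$ for $r>R$. Therefore

$$
\frac{q\mathcal A}{\hat\jmath(R)}=\frac{\hat\jmath'(R)}{\hat\jmath(R)}-u_N'(R^+)-2\int_R^\infty\frac{\hat\jmath(r)}{\hat\jmath(R)}\,(Vu_N+Mv_N)\,dr .
$$

Equations (17) and (21) give $|w_N|\le Ce^{\kappa x/8}$. The integrand is thus bounded by $Ce^{(p_{E_r}+\kappa/4-3\kappa/2)x}$, which is integrable because $p(k_0)<\kappa$. The differential equation also gives convergence of $u_N'(R^+)$.

Write $p=p(k_0)$ and $\alpha=\alpha(k_0)$. Dominated convergence, followed by the same Wronskian identity for the flat surface, yields

$$
\frac{q\mathcal A}{\hat\jmath(R)}\to\lim_{x\to\infty}\frac{e^{px}(p\,u_{k_0}-u_{k_0}')}{u_{k_0}(0)}=\frac{2p\alpha}{u_{k_0}(0)}.
$$

Equation (22) becomes $\Gamma=(1+o(1))\,4p^2\alpha^2\hat\jmath(R)^2/q$. Lemma 2 then gives Eq. (12), which proves part (a). ∎

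### E. End of the narrow branch

Let $k^2/R\to F\in(0,\infty)$, and suppose that resonances exist with $\omega-t\to E_1\in\mathbb R$. We now take $a=R+X$, with $X$ large but fixed.

The estimates (14)–(16) remain valid, with $\Lambda$ bounded. For bounded $x$,

$$
\tau\to(2F)^{-2/3}\big[2(\gamma-E_1)-2Fx\big].
$$

For large $X$, the point $a$ lies in the oscillatory region. There $|\hat h(a)|\ge\delta|q|^{1/2}X^{-1/4}$ and $\operatorname{Im}[\hat h'(a)/\hat h(a)]\ge2$.

Write the Dirichlet Green function for $u$ as $G(r,r')-\hat\jmath(a)\hat h(r)\hat h(r')/[q\hat h(a)]$. The earlier bounds on $\Phi_0$ and $G_D$ then hold with an extra factor $X^{1/4}$. Equation (17) remains a contraction, and the integral in Eq. (18) is $O(X^{1/2}e^{-3\kappa X/2})$. Consequently

$$
\operatorname{Im}Z_{uu}\le-1,\qquad \operatorname{Re}Z_{vv}\ge0 .
$$

Apart from $\operatorname{Re}Z_{vv}$, all entries of $Z$ stay bounded as $N\to\infty$.

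Normalize the resonant solution in $L^2(0,a)$ and use $Q[w,w]=0$. For $x<0$, the centrifugal potential exceeds $t$ by at least $F|x|/2-o(1)$. The real part of $Q$ and the trace inequality therefore give

$$
\|w\|_{H^1}^2+t\|v\|^2+\int_0^a|x|\,|w|^2dr\le C .
$$

Hence $v\to0$ uniformly. Along a subsequence, $u$ converges in $L^2$ to a normalized solution of $(h-Fx-E_1)u=0$ on $x<X$.

The imaginary part of $Q$ gives $\operatorname{Im}[w(a)^\dagger Zw(a)]\to0$, and so $u(a)\to0$. The boundary condition then gives $u'(a)\to0$. The limiting solution has zero value and zero derivative at $X$, so it vanishes. This contradiction proves part (b). ∎

## VI. Experimental relevance

For the Lee-Huang-Yang exponent $\gamma=1/2$, elementary integration gives

$$
s^2=\frac{805\sqrt3-895}{3432}\simeq0.1455 .
$$

Equation (5) then gives $0.86<k_*<1$. This is consistent with the leveling off seen for $k>0.8$ in Fig. 10 of Ref. [5]. The plateau there is the continuum edge in Eq. (6), and by Theorem 3 the ripplon continues above it. At $k=1$, Eqs. (3) and (13) give $S>0.43$, so $\Gamma<e^{-0.86R}$ for sufficiently large $R$.

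For $\gamma=1$ we have $s^2=1/3$, and $h$ is a Rosen-Morse operator [19]. With $n=U^2=(1+e^{2\sqrt2x})^{-1}$, substitution shows that

$$
u_\infty\propto n^{b_1}(1-n)^{b_2},\qquad b_1=\frac{4\sqrt{10}-5}{18},\qquad b_1+b_2=\frac{\sqrt{10}-1}{2}.
$$

All constants in the range $R\ll l\ll R^{3/2}$ are then explicit:

$$
E(\infty)=\frac{40\sqrt{10}-104}{81},\qquad p=2\sqrt2\,b_1,\qquad p\alpha^2=\frac{8b_1}{\mathrm B(2b_1,2b_2)},
$$

where $\mathrm B$ is the beta function.

Equation (6) also affects how the surface tension should be extracted in a trap. The appropriate combination is $\omega_{l0}^2-l\omega_0^2$. The empirical subtraction $\omega_{l0}-\omega_0$ used in Ref. [5] leaves a spurious term $(\sqrt l-1)\omega_0$ when the trap dominates.

These results have definite limits. They are large-$N$ statements without explicit error constants, whereas the $^{39}$K droplets considered in Ref. [5] have only $R\approx4$. Theorem 3 requires free space, since a trap closes the emission channel. The width (12) describes linear decay in the single-component theory, and it omits three-body loss, spin excitations and decay into several quasiparticles.

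## VII. Conclusions

We have determined the surface branch of a large quantum droplet for every exponent $\gamma>0$. The capillary law is the long-wavelength limit of a ripplon that remains attached to a flat surface at all wave numbers. On a sphere, this ripplon is a bound mode up to $l\simeq k_*R$, and its frequency in a weak trap follows Eq. (6).

In free space the branch continues above the threshold, with the width given by Eq. (12). It remains narrow for all $l=o(N^{1/2})$ and ceases to be narrow at that scale. Counting the $2l+1$ orientations, the branch contains of order $N^{2/3}$ bound modes, while its number of long-lived modes exceeds any prescribed $o(N)$. Most long-lived surface modes of a large droplet therefore lie above the particle-emission threshold.

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018).

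[3] G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[4] C. D'Errico *et al.*, Phys. Rev. Research **1**, 033155 (2019).

[5] H. Hu and X.-J. Liu, *Collective excitations of a spherical ultradilute quantum droplet*, arXiv:2008.04629 (2020).

[6] L. D. Landau and E. M. Lifshitz, *Fluid Mechanics* (Pergamon, Oxford, 1987), §62.

[7] J. Mitsuhashi, K. Fujii, and M. Hongo, Phys. Rev. A **114**, 013303 (2026); arXiv:2603.10304.

[8] G. Kozyreff, Phys. Rev. A **81**, 015802 (2010).

[9] M. O. D. Alotaibi, L. Al Sakkaf, and U. Al Khawaja, arXiv:2611.10964 (2026).

[10] G. Ferioli *et al.*, Phys. Rev. Research **2**, 013269 (2020).

[11] C. Fort and M. Modugno, arXiv:2012.10347 (2020).

[12] S. A. Chin and E. Krotscheck, Phys. Rev. Lett. **74**, 1143 (1995).

[13] F. Dalfovo, A. Lastri, L. Pricaupenko, S. Stringari, and J. Treiner, Phys. Rev. B **52**, 1193 (1995).

[14] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

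[15] G. Gamow, Z. Phys. **51**, 204 (1928).

[16] B. Helffer and J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France **24–25** (1986).

[17] M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. **59**, 197 (2020); arXiv:2006.02809.

[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 11; NIST Digital Library of Mathematical Functions, §§9.7 and 10.20.

[19] N. Rosen and P. M. Morse, Phys. Rev. **42**, 210 (1932).
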